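# Minimax Granulometric Smoothing on Manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

We estimate the highest density regions of a density on a complete Riemannian manifold of dimension $d$. Under rolling ball conditions, Bolón, Casais and Rodríguez-Casal obtained the Hausdorff rate $\max\{D_n,(\log n/n)^{2/(d+1)}\}$, uniformly in the level, where $D_n$ is the uniform error of a pilot density estimator. We show that the minimax rate under their conditions is $(\log n/n)^{2/(d+5)}$. It is attained by a finite union of balls that requires no pilot, bandwidth or radius, and no curvature assumption. If a pilot is available, the smaller of $D_n$ and this rate is attained, down to a grid resolution of $1/n$. With polynomial patches in place of balls, a single estimator is minimax for every boundary smoothness and every margin exponent.

## 1 Introduction

A basic way of describing a distribution is to report where its density $f$ is large. This leads to the highest density regions (HDRs)
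$$L(\lambda)=\{x: f(x)\ge\lambda\},\qquad \lambda>0,$$
which are used in clustering, outlier detection and visualization. For directions, angles and similar data, these regions are subsets of a manifold.

Granulometric smoothing (Walther, 1997) estimates $L(\lambda)$ by a union of balls. A pilot estimator $f_n$ splits the sample into high and low density points, and the balls centered at high points that contain no low point are retained. Rodríguez-Casal and Saavedra-Nieves (2019) studied a related Euclidean estimator with a data-driven radius. Bolón, Casais and Rodríguez-Casal (2024), henceforth BCR, extended Walther's method to manifolds. Their main result (Theorem 4.2) is
$$\sup_{\lambda\in[l,u]}\mathsf d_H\big(L(\lambda),L_n(\lambda)\big)=O_{\rm a.s.}\Big(\max\Big\{D_n,\Big(\frac{\log n}{n}\Big)^{\frac2{d+1}}\Big\}\Big),\qquad D_n=\sup_M|f_n-f|. \tag{1.1}$$
It requires regularity of the HDRs (Assumptions L below), a suitable radius and $D_n\to0$. It also requires a global volume condition, (M2), which BCR verify under nonnegative bounded curvature and positive injectivity radius.

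The bound (1.1) is never better than $D_n$, so the regularity of the HDRs does not speed up the estimation. Assumptions L impose no modulus of continuity on $f$, and by themselves they give no rate in (1.1). For Lipschitz $f$, the kernel pilot gives $(\log n/n)^{1/(d+2)}$.

A second line of work avoids estimating $f$ uniformly. Suppose that the boundary has smoothness $\beta$ and that $|f-\lambda|$ grows like the power $\alpha$ of the distance to it. For star-shaped Euclidean sets and known parameters, Tsybakov (1997) found the minimax rate
$$\tau_n(\alpha,\beta)=\Big(\frac{\log n}{n}\Big)^{\frac{\beta}{(2\alpha+1)\beta+d-1}}. \tag{1.2}$$
Singh, Scott and Nowak (2009) allowed general shapes and unknown $\alpha$ in the case $\beta=1$. Their adaptive result needs an upper bound on $|f-\lambda|$ and loses a slowly diverging factor, and they left smoother boundaries open. On manifolds, Jiang (2017) and Cholaquidis, Fraiman and Moreno (2022) rely on isotropic density estimates, which do not exploit a smooth boundary.

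The following results hold on every complete connected manifold.

1. Under Assumptions L alone, a union of balls converges at the rate $\tau_n(1,2)=(\log n/n)^{2/(d+5)}$, uniformly in the level (Corollary 4.1). No estimator does better (Theorem 4.2).
2. Given a pilot, the bound (1.1) can be replaced by $\max\{n^{-1},\min\{D_n,\tau_n(1,2)\}\}$ (Theorem 5.1).
3. One estimator attains (1.2) for all $\alpha\ge0$ and all $\beta\ge1$, for sets of any topology and with no extra factor (Theorem 6.1).

The exponent in (1.2) is Tsybakov's. What is new is that it is attained in this generality, without knowledge of any parameter, and that it is sharp within the class of BCR.

Section 2 fixes the notation and Section 3 defines the estimator. Section 4 gives its rate and the lower bound. Section 5 deals with pilots and radii, Section 6 with smoother boundaries, and Section 7 contains a discussion. The proofs are in the appendices.

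## 2 Preliminaries and notation

### 2.1 Manifolds and densities

Throughout, $M$ is a known smooth, complete and connected Riemannian manifold without boundary, of dimension $d\ge1$. Its volume is $\mu$ and its distance is $\mathsf d$. The sample $X_1,\dots,X_n$ is i.i.d. with law $P=f\,d\mu$ and empirical measure $P_n$.

Open and closed balls are written $B_r(y)$ and $B_r[y]$. A point $x$ has *depth* $\varepsilon$ in either of them if $\mathsf d(x,y)\le r-\varepsilon$.

### 2.2 Minkowski operations and distances

Let $A\oplus rB=\bigcup_{x\in A}B_r[x]$. The opening $\Psi_r(A)$ (Matheron, 1975) is the union of the closed balls of radius $r$ contained in $A$. The Hausdorff distance is $\mathsf d_H$.

We call $L(\lambda)$ and its complement the two *sides*, and write
$$b_\lambda(x)=\mathsf d\big(x,\partial L(\lambda)\big).$$
A ball $B_r(y)$ with $r\le b_\lambda(y)$ lies on a single side.

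### 2.3 Grids

Fix finite sets $Z_n\subset M$ with at most $n^{d+1}$ points, such that each compact set is contained in $Z_n\oplus n^{-1}B$ for all large $n$. For example, take a maximal $n^{-1}$-separated subset of a ball whose radius grows slowly enough.

Let $\mathcal R_n=\{2^{-j}:j\ge0,\ 2^{-j}\ge1/n\}$. A *grid ball* is a closed ball with center in $Z_n$ and radius in $\mathcal R_n$. A *lens* is an intersection of two grid balls.

### 2.4 Almost sure bounds

We write $U_n=O_{\rm a.s.}(V_n)$ if, for some constant $C$, $|U_n|\le C|V_n|$ holds eventually almost surely (e.a.s.). The constants $c,C>0$ may change from line to line.

## 3 The new HDR estimator

The idea is to test whether a ball lies on a given side by counting sample points in its lenses. Let $s_n^2=(2d+7)\log n/n$.

*Step 1.* Call a lens $A$
$$\textit{low}\ \text{ if }\sqrt{P_n(A)}<\sqrt{\lambda\mu(A)}-s_n,\qquad \textit{high}\ \text{ if }\sqrt{P_n(A)}>\sqrt{\lambda\mu(A)}+s_n. \tag{3.1}$$

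*Step 2.* Call a grid ball $B$ *inner* if no lens $B\cap B'$ is low, and *outer* if no lens $B\cap B'$ is high. A ball may be both, or neither. Let $\Psi_h^+(\lambda)$ and $\Psi_h^-(\lambda)$ be the unions of the inner and of the outer balls of radius $h$. These are empirical openings of the two sides.

*Step 3.* Define
$$\sigma_h(x,\lambda)=\mathbf 1\{x\in\Psi^+_h(\lambda)\}-\mathbf 1\{x\in\Psi^-_h(\lambda)\},\qquad S_n(x,\lambda)=\sum_{h\in\mathcal R_n}\frac{\sigma_h(x,\lambda)}{h}. \tag{3.2}$$
Label $x$ *positive* if $S_n(x,\lambda)>0$, and *negative* otherwise. Since the radii are dyadic, the sign of $S_n$ is that of the nonzero $\sigma_h$ with smallest $h$. A label is *correct* if it is positive for $x\in L(\lambda)$ and negative for $x\notin L(\lambda)$.

*Step 4.* Let $Z_n^+$ and $Z_n^-$ be the sets of positive and negative grid points. The estimator is
$$\widehat L_n(\lambda)=\bigcup_{z\in Z_n^+}B_{r(z)}[z],\qquad r(z)=\min\{1,\mathsf d(z,Z_n^-)\}. \tag{3.3}$$

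The score $S_n$ is nonincreasing in $\lambda$, so the estimated regions are nested.

The gain over a pilot comes from the shape of the lenses. Suppose that $x$ has depth $\varepsilon$ in a ball of fixed radius inside $L(\lambda)$. Every ball of the same radius through $x$ cuts from it a lens of volume at least of order $\varepsilon^{(d+1)/2}$. A round window that stays inside $L(\lambda)$ may have volume only of order $\varepsilon^d$.

The volume of lenses already plays a role in Walther (1997) and BCR, where it ensures that a lens contains a sample point. Simultaneous tests at all scales follow the approach of Dümbgen and Spokoiny (2001), and the priority given to small scales is in the spirit of Lepski (1990). The comparison of two families of sets through their intersections resembles the max–min formula of isotonic regression (Robertson, Wright and Dykstra, 1988).

## 4 Consistency of the HDR estimator

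### 4.1 Assumptions on the HDRs

Let $r_0(\lambda)=\sup\{r>0:\Psi_r(L(\lambda))=L(\lambda)\}$. The conditions of BCR are the following.

**Assumptions L.** The density is continuous, $0<l\le u<\sup f$, and there are $k,\delta>0$ such that:

- **(L1)** $\delta<r_0(\lambda)<\infty$ for $\lambda\in[l-\delta,u+\delta]$.
- **(L2)** $\Psi_\delta(L(\lambda)^c)=L(\lambda)^c$ for the same levels.
- **(L3)** $L(\lambda)$ is compact for the same levels.
- **(L4)** $\mathsf d_H(L(\lambda),L(\lambda+\eta))\le k|\eta|$ for $\lambda\in[l,u]$ and $|\eta|\le\delta$.

We work under more general conditions, in which $f$ need not be continuous or bounded. Fix a set of levels $\Lambda\subset(0,u]$, a compact set $K$ and $c_0\in(0,1)$. It is always understood that $\emptyset\neq L(\lambda)\subset K$ and $L(\lambda)\ne M$ for $\lambda\in\Lambda$.

**Assumptions H$(\alpha,\beta)$**, for $\alpha\ge0$ and $1\le\beta\le2$. For all $\lambda\in\Lambda$ and $0<\varepsilon\le c_0$:

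- **(H1)** If $b_\lambda(x)\ge\varepsilon$, then $|f(x)-\lambda|\ge c_0\varepsilon^\alpha$.
- **(H2)** Each point of $L(\lambda)$ is within distance $\varepsilon$ of some $y\in L(\lambda)$ with $b_\lambda(y)\ge c_0\varepsilon$.
- **(H3)** If $b_\lambda(x)\ge\varepsilon$, there is $y$ with $b_\lambda(y)\ge c_0\varepsilon^{2/\beta-1}$ and $\mathsf d(x,y)\le b_\lambda(y)-c_0\varepsilon$.

The first two are essentially conditions [A1] and [B] of Singh, Scott and Nowak (2009). The third is an approximate rolling condition. It holds for every set when $\beta=1$, by taking $y=x$.

We also use a classical smoothness condition. Hölder norms are taken in normal coordinates and involve derivatives up to order $\lceil\beta\rceil-1$. Thus $\beta=2$ means a Lipschitz gradient.

**Assumption S$(\beta)$**, for $\beta>1$. For each $\lambda\in\Lambda$ there is a function $F$ on $U=\{b_\lambda<c_0\}$ with $L(\lambda)\cap U=\{F\ge0\}$, $|\nabla F|\ge c_0$ and $C^\beta$ norm at most $1/c_0$.

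**Proposition 4.1.** *After decreasing $c_0$ if necessary:*

*(a) Assumptions L imply H$(1,2)$, with $\Lambda=[l,u]$, $K=L(l)$ and $c_0$ depending only on $k$ and $\delta$.*

*(b) For $1<\beta\le2$, S$(\beta)$ implies (H2) and (H3). Under S$(2)$, both sides are unions of closed balls of a radius that depends only on $M$, $K$ and $c_0$.*

**Remark 4.1.** BCR conjectured that the rolling conditions in (L1) and (L2) hold for $C^1$ densities with nonvanishing gradient. Part (b), with $F=f-\lambda$, proves this for compact HDRs when the gradient is Lipschitz. The $C^1$ statement is false: if $f=\lambda+x_2-|x_1|^{3/2}$ near the origin of $\mathbb R^2$, no disc contained in $L(\lambda)$ contains the origin.

### 4.2 Convergence rate of the new estimator

**Theorem 4.1.** *Suppose that H$(\alpha,\beta)$ holds for some $\alpha\ge0$ and $\beta\in[1,2]$. There are $C$ and $n_0$, depending only on $M$, the grids, $K$, $u$, $c_0$, $\alpha$ and $\beta$, with the following property. For $n\ge n_0$, with probability at least $1-n^{-2}$, simultaneously for all $\lambda\in\Lambda$, every point with $b_\lambda\ge C\tau_n(\alpha,\beta)$ is labelled correctly and*
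$$\mathsf d_H\big(L(\lambda),\widehat L_n(\lambda)\big)\le C\tau_n(\alpha,\beta).$$

Proposition 4.1(a) and the Borel–Cantelli lemma give the rate in the setting of BCR.

**Corollary 4.1.** *On any complete connected Riemannian manifold, under Assumptions L,*
$$\sup_{\lambda\in[l,u]}\mathsf d_H\big(L(\lambda),\widehat L_n(\lambda)\big)=O_{\rm a.s.}\Big(\Big(\frac{\log n}{n}\Big)^{\frac{2}{d+5}}\Big).$$

**Remark 4.2.** For $d\ge2$ this is faster than the rate $(\log n/n)^{1/(d+2)}$ that BCR obtain under the additional assumption that $f$ is Lipschitz. On the sphere $\mathbb S^2$ the exponent rises from $1/4$ to $2/7$, and the ratio of the exponents tends to $2$ as $d\to\infty$. If $f$ jumps across the level and balls roll on both sides, the same estimator has the rate $\tau_n(0,2)=(\log n/n)^{2/(d+1)}$. BCR proposed this nonsmooth case as future work.

### 4.3 Optimality of the rate

**Theorem 4.2.** *Let $M$ be any complete connected Riemannian manifold. The infima below are over all estimators.*

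*(a) Let $d\ge2$, $\alpha\ge0$ and $\beta\ge1$. There are $\lambda$, $K$, $c_0$ and $c>0$ such that, for large $n$,*
$$\inf_{G_n}\sup_f\ \mathbb P_f\big(\mathsf d_H(L(\lambda),G_n)\ge c\,\tau_n(\alpha,\beta)\big)\ge\tfrac12 .$$
*The supremum is over the densities satisfying (H1), (H2) and, if $\beta>1$, S$(\beta)$, with $\Lambda=\{\lambda\}$.*

*(b) Let $d\ge1$. There are $l<u$, $k$, $\delta$, $K$ and $c>0$ such that, for large $n$,*
$$\inf_{G_n}\sup_f\ \mathbb P_f\Big(\sup_{\lambda\in[l,u]}\mathsf d_H\big(L(\lambda),G_n(\lambda)\big)\ge c\Big(\frac{\log n}{n}\Big)^{\frac2{d+5}}\Big)\ge\tfrac12 .$$
*The supremum is over the densities supported in $K$ that satisfy Assumptions L. It may be restricted to densities with a common Lipschitz constant.*

## 5 Pilot estimators and the choice of the radius

Recall the estimator of BCR. Given a radius $r_n(\lambda)$ and a labelling of the sample, $L_n(\lambda)$ is the union of the balls $B_{r_n(\lambda)}[X_i]$ that contain no negative sample point. BCR label $X_i$ positive when $f_n(X_i)\ge\lambda$. The next result shows that their formula becomes optimal once the labels are changed.

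**Proposition 5.1.** *Suppose that Assumptions L hold and that, e.a.s., $\delta<r_n(\lambda)<r_0(\lambda)-\delta$ for all $\lambda\in[l,u]$. Suppose also that, e.a.s. and for all these levels, every sample point with $b_\lambda\ge e_n$ is labelled correctly, where $e_n\to0$ a.s. Then*
$$\sup_{\lambda\in[l,u]}\mathsf d_H\big(L(\lambda),L_n(\lambda)\big)=O_{\rm a.s.}\Big(\max\Big\{e_n,\Big(\frac{\log n}n\Big)^{\frac2{d+1}}\Big\}\Big).$$

For pilot labels, (H1) allows $e_n=2D_n/c_0$. Hence (1.1) holds without (M2). For the labels of Step 3, Theorem 4.1 allows $e_n=C\tau_n(1,2)$, and $L_n$ attains the minimax rate.

If $f$ is smoother than Assumptions L require, a pilot can be faster than $\tau_n(1,2)$. One need not know whether this is the case. Let $R_n$ be the largest $h\in\mathcal R_n$ such that, for all $\lambda\in[l,u]$,
$$\mathsf d\big(z,\Psi_h^+(\lambda)\cup\Psi_h^-(\lambda)\big)\le 8/n\qquad\text{for every }z\in Z_n. \tag{5.1}$$
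Label $z\in Z_n$ by the sign of $\sigma_{R_n/4}(z,\lambda)$. If that quantity is zero or undefined, label $z$ positive exactly when $f_n(z)\ge\lambda$. Let $L_n^*(\lambda)$ be the set (3.3) built from these labels.

**Theorem 5.1.** *Under Assumptions L, if $D_n\to0$ a.s., then*
$$\sup_{\lambda\in[l,u]}\mathsf d_H\big(L(\lambda),L^*_n(\lambda)\big)=O_{\rm a.s.}\Big(\max\Big\{\frac1n,\ \min\Big\{D_n,\Big(\frac{\log n}{n}\Big)^{\frac2{d+5}}\Big\}\Big\}\Big).$$

This bound is never larger than (1.1), whatever the pilot. It needs neither (M2) nor a given radius, nor the continuity of $r_0$ that BCR assume for their radius selector. The term $(\log n/n)^{2/(d+1)}$ disappears because the centers come from a grid, an idea close to the resampling in Remark 3 of Walther (1997).

## 6 Smoother boundaries

To benefit from $\beta>2$ we replace balls by polynomial patches. Local polynomial approximation of the boundary is also the basis of the estimator of Tsybakov (1997).

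Let $z\in Z_n$. Let $h\in\mathcal R_n$ be at most $1/100$ and smaller than the injectivity radius at $z$. Identify $B_h[z]$ with $\{|v|\le h\}\subset T_zM$ through $\exp_z$.

A *patch* is a polynomial $Q$ on $T_zM$, of any degree, such that $|\nabla Q(0)|=1$ and $\|D^jQ\|\le h^{-1/2}$ on this ball for all $j\ge2$. Set
$$Q^\pm=\{|v|\le h:\ \pm Q(v)\ge|Q(0)|/2\}.$$
A *cell of order $m$* is a set $\{|v|\le h:Q_1(v)\ge0,\ Q_2(v)\ge0\}$, where $Q_1$ and $Q_2$ are polynomials of degree at most $m$. It is called low or high as in (3.1), with $s_n$ replaced by $s_{n,m}$, where
$$s_{n,m}^2=4\Big(4\binom{m+d}{d}+m+d+6\Big)\frac{\log n}{n}.$$

A patch is *admissible* if $Q^+$ contains no low cell and $Q^-$ contains no high cell, of any order. Define
$$\tilde\sigma_h(z,\lambda)=\mathbf 1\{\text{some admissible patch has }Q(0)>0\}-\mathbf 1\{\text{some admissible patch has }Q(0)<0\},$$
and put $\tilde\sigma_h=0$ for the remaining $h\in\mathcal R_n$. Let $\widetilde L_n(\lambda)$ be the result of Steps 3 and 4 with $\tilde\sigma_h$ in place of $\sigma_h$.

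**Theorem 6.1.** *Let $\alpha\ge0$ and $\beta\ge1$ be arbitrary. Assume (H1), (H2) and, if $\beta>1$, S$(\beta)$. There are $C$ and $n_0$, depending on the same quantities as in Theorem 4.1, such that for $n\ge n_0$, with probability at least $1-n^{-2}$,*
$$\sup_{\lambda\in\Lambda}\mathsf d_H\big(L(\lambda),\widetilde L_n(\lambda)\big)\le C\tau_n(\alpha,\beta).$$

The estimator does not depend on $\alpha$, $\beta$, $K$ or $c_0$, and no upper bound on $\beta$ is needed. By Theorem 4.2(a), for $d\ge2$ it is minimax in rate over the whole range of parameters.

## 7 Discussion and future work

The minimax rate under Assumptions L is $(\log n/n)^{2/(d+5)}$ on every complete connected manifold. It belongs to the family (1.2), all of which can be attained by one estimator.

The results are statistical rather than computational. The estimator $\widehat L_n$ is stored as a list of balls, but its construction involves up to $n^{2d+4}$ lenses, far more work than the method of BCR. No algorithm is proposed for $\widetilde L_n$. Faster implementations, exact minimax constants and HDRs of prescribed probability content are not treated here.

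## Appendix A. Properties of balls on manifolds

We abbreviate $L=L(\lambda)$ and $b=b_\lambda$. By completeness, bounded closed sets are compact and any two points are joined by a minimizing segment. Under Assumptions L we take $\delta\le1$, which is no loss of generality.

Over any compact set of base points $x$ there is $\rho\in(0,1]$ such that $\exp_x$ is $2$-bi-Lipschitz on $\{|v|\le3\rho\}$ and
$$\tfrac12|v|^2\le \mathsf d(\exp_xv,\exp_xw)^2-|w|^2+2\langle v,w\rangle\le2|v|^2,\qquad |v|,|w|\le3\rho. \tag{A.1}$$
Indeed, near the diagonal the Hessian of $\mathsf d(\cdot,y)^2$ lies between one and four times the metric. Taylor's formula along $t\mapsto\exp_x(tv)$ then gives (A.1).

### A.1 Three lemmas

**Lemma A.1.** *If $x$ has depth $\varepsilon$ in a ball of radius $r$ and $0\le\varepsilon\le r'\le r$, then $x$ has depth $\varepsilon$ in a ball of radius $r'$ whose center is within $r-r'$ of the original one. The new ball is contained in the old one.*

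*Proof.* Move the center $y$ toward $x$ along a minimizing segment, by the distance $\min\{r-r',\mathsf d(x,y)\}$. ∎

The next lemma is a local version of (M2) and of Lemma 1 in Walther (1997).

**Lemma A.2.** *For every compact set $K'$ there is $a>0$ with the following property. Let $B,B'$ be closed balls of radius $h\le1$. If $x\in K'$ lies in $B'$ and has depth $\varepsilon>0$ in $B$, then*
$$\mu(B\cap B')\ge a\,h^{(d-1)/2}\varepsilon^{(d+1)/2}.$$

*Proof.* Take $\rho$ as in (A.1) for $K'\oplus2B$. By Lemma A.1 we may replace $(h,\varepsilon)$ by $(\rho h,\rho\varepsilon)$, which only changes $a$. So assume $h\le\rho$.

Let $o$ be a midpoint of the two centers. They are $\exp_o(\pm\ell e)$, with $|e|=1$ and $\ell\le h-\varepsilon/2$, so that $\ell^2\le h^2-\frac34h\varepsilon$. If $|\langle v,e\rangle|\le\varepsilon/8$ and $|v|^2\le h\varepsilon/4$, then (A.1) bounds the squared distance from $\exp_ov$ to either center by
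$$\ell^2+h\varepsilon/4+h\varepsilon/2\le h^2.$$
These vectors form a set of Lebesgue measure at least $c\,\varepsilon(h\varepsilon)^{(d-1)/2}$, and $\exp_o$ is $2$-bi-Lipschitz. ∎

Say that $L$ has *property $(R_r)$* if every point of $M$ is within distance $r$ of a point $y$ with $b(y)\ge r$. By Lemma A.1, (L1) and (L2) imply $(R_\delta)$. Moreover, (L1) and (L3) imply that $L$ is the closure of its interior. The next argument adapts one from the appendix of BCR.

**Lemma A.3.** *Let $L$ be the closure of its interior and have property $(R_r)$. Every $x$ with $b(x)\le r$ lies on a unit speed geodesic $\gamma:[-r,r]\to M$ such that $b(\gamma(t))=|t|$, and $\gamma(t)\in L$ exactly when $t\ge0$. Consequently, every $x\notin\partial L$ has depth $\min\{b(x),r\}$ in an open ball of radius $r$ lying on its own side.*

*Proof.* Let $p\in\partial L$ be nearest to $x$. Approximate $p$ from the interior of each side, apply $(R_r)$, and pass to convergent subsequences. This gives $y^+\in L$ and $y^-\notin L$ with $\mathsf d(p,y^\pm)=b(y^\pm)=r$.

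Every path from $y^-$ to $y^+$ crosses $\partial L$, so it has length at least $2r$. Hence minimizing segments from $y^-$ to $p$ and from $p$ to $y^+$ join to form a geodesic $\gamma$. Since $b$ is $1$-Lipschitz, $b(\gamma(t))=|t|$.

Suppose that $x\in L$; the other case is symmetric. Every path from $y^-$ to $x$ has length at least $r+b(x)$. So $\gamma|_{[-r,0]}$, followed by a minimizing segment from $p$ to $x$, is also a geodesic. Uniqueness of geodesics gives $x=\gamma(b(x))$.

For the last claim use $B_r(y^\pm)$ if $b(x)\le r$, and $B_r(x)$ otherwise. ∎

### A.2 Proof of Proposition 4.1

(a) Conditions (H2) and (H3) follow from Lemma A.3 with $r=\delta$. For (H1), let $0<\eta\le\delta$ satisfy $k\eta<\min\{\delta,b(x)\}$.

If $x\notin L$, then (L4) gives $x\notin L(\lambda-\eta)$.

If $x\in L$, suppose that $x\notin L(\lambda+\eta)$, and choose $s$ strictly between $k\eta$ and $\min\{\delta,b(x)\}$. By (L2) and Lemma A.1, $x\in B_s[x']\subset L(\lambda+\eta)^c$ for some $x'$. Then (L4) forces $x'\notin L$, so $b(x)\le s$, a contradiction.

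In both cases $|f(x)-\lambda|\ge\eta$. Take $\eta=\varepsilon/(2k)$ for small $\varepsilon$.

(b) Points with $b(x)$ larger than a small constant $c_1$ are handled by balls centered at $x$. So let $b(x)\le c_1$. Suppose that $x\in L$; otherwise use $-F$. With $\nu=\nabla F(x)/|\nabla F(x)|$ and $v$ small,
$$\big|F(\exp_xv)-F(x)-|\nabla F(x)|\langle\nu,v\rangle\big|\le C|v|^\beta. \tag{A.2}$$
Taking $v=\varepsilon\nu$ gives $F(\exp_xv)\ge c\varepsilon$. Since $F$ is Lipschitz and vanishes on $\partial L$, (H2) follows. Taking $v=-b(x)\nu/2$, which stays in $L$, gives $F(x)\ge c\,b(x)$.

Let $0\le e\le r$ be small and put $y=\exp_x(r\nu)$. If $\exp_xv\in B_{r+e}[y]$ with $|v|\le3r$, then (A.1) gives $\langle\nu,v\rangle\ge|v|^2/(4r)-3e/2$. By (A.2),
$$F(\exp_xv)\ge F(x)+\frac{c_0|v|^2}{4r}-Ce-C|v|^\beta. \tag{A.3}$$

For $\beta=2$, $e=0$ and a small fixed $r$, this shows that $F\ge F(x)$ on $B_r[y]$. The rolling statement follows.

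For (H3), let $b(x)\ge\varepsilon$, $r=c_2\varepsilon^{2/\beta-1}$ and $e=c_2\varepsilon$. For every $\theta>0$,
$$|v|^\beta\le\theta\varepsilon+(\theta\varepsilon)^{1-2/\beta}|v|^2.$$
Choosing first $\theta$ and then $c_2$ small makes the right side of (A.3) positive. Thus $b(y)\ge r+e$, while $\mathsf d(x,y)=r$. ∎

## Appendix B. Consistency of the estimators

### B.1 Proof of Theorem 4.1

If $P(A)=p$, Chernoff's bound for the deviation of $P_n(A)$ beyond $t$ has exponent
$$n\big(t\log(t/p)-t+p\big)\ge n(\sqrt t-\sqrt p)^2.$$
There are at most $n^{2d+4}$ lenses. Therefore, for $n\ge2$, the event
$$E_n=\Big\{\big|\sqrt{P_n(A)}-\sqrt{P(A)}\big|\le s_n\ \text{ for every lens }A\Big\}$$
has probability at least $1-2n^{2d+4}e^{-ns_n^2}\ge1-n^{-2}$. It does not depend on $\lambda$. On $E_n$ the following hold for every lens $A$ and all levels.

- **(T1)** If $f\ge\lambda$ on $A$, then $A$ is not low. If $f\le\lambda$ on $A$, then $A$ is not high.
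- **(T2)** Suppose that $(\sqrt{\lambda'}-\sqrt\lambda)^2\mu(A)>4s_n^2$. If $f\ge\lambda'>\lambda$ on $A$, then $A$ is high. If $f\le\lambda'<\lambda$ on $A$, then $A$ is low.

Note that $(\sqrt{\lambda'}-\sqrt\lambda)^2\ge(\lambda'-\lambda)^2/(4u+4)$ when $\lambda\le u$ and $|\lambda'-\lambda|\le1$.

**Lemma B.1.** *Let $K'$ be compact. There is $C_1$ such that the following holds on $E_n$ for large $n$, whatever the density. Let $x\in K'$ have depth $\varepsilon$ in $B_r(y)$, where $8/n\le\varepsilon\le r\le1$. Let $h^*$ be the element of $\mathcal R_n$ in $(r/4,r/2]$.*

*(a) For every $h\in\mathcal R_n$ with $h\le h^*$, some grid ball of radius $h$ contains $x$ and lies in $B_r(y)$. For $h=h^*$ it can be chosen so that $x$ has depth $\varepsilon/8$ in it.*

*(b) If $f\ge\lambda$ on $B_r(y)$, then $x\in\Psi_h^+(\lambda)$ for all these $h$.*

*(c) If $f\ge\lambda'>\lambda$ on $B_r(y)$ and*
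$$(\sqrt{\lambda'}-\sqrt\lambda)^2\,r^{(d-1)/2}\varepsilon^{(d+1)/2}\ge C_1\frac{\log n}{n}, \tag{B.1}$$
*then $\sigma_{h^*}(x,\lambda)=1$ and $S_n(x,\lambda)>0$.*

*Parts (b) and (c) also hold with the signs, and the inequalities between $f$, $\lambda'$ and $\lambda$, reversed.*

*Proof.* Apply Lemma A.1 to $B_{r-\varepsilon/2}[y]$. It gives a ball of radius $h$ in which $x$ has depth $\min\{\varepsilon/2,h\}$. Move its center to a grid point at distance at most $1/n$. The new ball lies in $B_r(y)$, and $x$ has depth $\min\{\varepsilon/2,h\}-1/n\ge0$ in it. For $h=h^*$ this depth is at least $\varepsilon/8$. This proves (a), and (b) follows from (T1).

For (c), let $B$ be the ball of radius $h^*$ given by (a). Let $B'$ be any grid ball of the same radius containing $x$. By Lemma A.2, (B.1) and (T2), the lens $B\cap B'$ is high when $C_1$ is large enough. So $B'$ is not outer, and $\sigma_{h^*}(x,\lambda)=1$.

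By (b), $\sigma_h(x,\lambda)\ge0$ for $h<h^*$. The terms of (3.2) with $h>h^*$ sum to less than $1/h^*$ in absolute value. Hence $S_n(x,\lambda)>0$. The reversed statements have the same proof. ∎

Call $x$ *far* if $\mathsf d(x,L)>2$. Every grid ball containing a far point lies in $L^c$, so on $E_n$ it is outer. Thus $\sigma_h(x,\lambda)\le0$ for all $h$, and far points are labelled correctly. All other points lie in the compact set $K'=K\oplus2B$. This is why no global assumption on $M$ is needed.

**Lemma B.2.** *Assume (H2), and let $n$ be large and $1/n\le\varepsilon\le c_0^2/2$. If all grid points with $b\ge\varepsilon$ are labelled correctly, then the set (3.3) is within Hausdorff distance $C\varepsilon$ of $L$.*

*Proof.* Positive grid points are within $\varepsilon$ of $L$. Let $x\in B_{r(z)}[z]$ with $z$ positive. If $r(z)\le2/n$, then $\mathsf d(x,L)\le3\varepsilon$. Otherwise, move $x$ toward $z$ by at most $2/n$ to reach a point of $B_{r(z)-2/n}[z]$, and take a grid point within $1/n$ of it. This grid point is closer to $z$ than $r(z)$, so it is positive. Hence $\mathsf d(x,L)\le4\varepsilon$.

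Conversely, by (H2) each point of $L$ is within $2\varepsilon/c_0$ of some $y\in L$ with $b(y)\ge2\varepsilon$. A grid point within $1/n$ of $y$ is positive, so it belongs to (3.3). ∎

*Proof of Theorem 4.1.* Work on $E_n$ and put $\varepsilon=C_0\tau_n(\alpha,\beta)$. Note that $\tau_n\ge\log n/n$. Let $x\in K'$ satisfy $b(x)\ge\varepsilon$, and take $y$ from (H3).

The open ball with center $y$ and radius $b(y)-c_0\varepsilon/2$ lies on the side of $x$. All its points satisfy $b\ge c_0\varepsilon/2$, and $x$ has depth $c_0\varepsilon/2$ in it. By Lemma A.1 it contains a ball of radius $r=c_0\varepsilon^{2/\beta-1}/2$ in which $x$ has the same depth.

By (H1), $|f-\lambda|\ge c\varepsilon^\alpha$ on this ball, with the sign of the side. The left side of (B.1) is therefore at least
$$c\,\varepsilon^{2\alpha+(\frac1\beta-\frac12)(d-1)+\frac{d+1}2}=c\,\varepsilon^{2\alpha+1+\frac{d-1}\beta}\ge c\,C_0\frac{\log n}n$$
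for $C_0\ge1$. If $C_0$ is large, Lemma B.1(c) shows that $x$ is labelled correctly. Far points were treated above, and Lemma B.2 completes the proof. ∎

### B.2 Proofs for Section 5

Both proofs take place on $E_n$, which occurs e.a.s.

*Proof of Proposition 5.1.* By continuity and compactness, there is $r_1\le\delta/2$ such that $f\ge l/2$ on $L(l)\oplus3r_1B$. Put $\varepsilon=\max\{e_n,C_0(\log n/n)^{2/(d+1)}\}$. We first prove the following claim.

$(*)$ *If a point within $r_1$ of $L(l)$ has depth $\varepsilon$ in two open balls of radii at least $r_1$, then their intersection contains a sample point.*

Shrink both balls to radius $r_1$ and apply Lemma B.1(a) to each. By Lemma A.2, the intersection contains a lens $A$ with $P(A)\ge c\varepsilon^{(d+1)/2}$. This exceeds $s_n^2$ for large $C_0$, so $P_n(A)>0$.

Write $r=r_n(\lambda)$ and let $x\in L$. Since $r+\delta<r_0(\lambda)$, there is $y$ with $x\in B_{r+\delta}[y]\subset L$. Some point of a segment from $y$ to $x$ has depth $\varepsilon$ in both $B_{\delta-\varepsilon}(y)$ and $B_{r+3\varepsilon}(x)$. By $(*)$, a sample point $X_i$ lies in both balls. All points of $B_r[X_i]$ belong to $L$ and satisfy $b\ge\varepsilon$. So this ball is retained, and $\mathsf d(x,L_n(\lambda))\le3\varepsilon$.

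Conversely, suppose that a retained ball $B_r[X_i]$ contains a point $x$ with $\mathsf d(x,L)>3\varepsilon$. Since $X_i$ is positive, $\mathsf d(X_i,L)\le\varepsilon$. A segment from $X_i$ to $x$ therefore contains a point $x'$ with $\mathsf d(x',L)=2\varepsilon$, and $x'$ has depth $\varepsilon$ in $B_r(X_i)$.

By Lemma A.3, $x'$ also has depth $\varepsilon$ in a ball $B_{\delta-\varepsilon}(y)$ with $y\notin L$ and $b(y)=\delta$. All sample points in that ball are negative. By $(*)$ one of them lies in $B_r(X_i)$, a contradiction. ∎

*Proof of Theorem 5.1.* Let $h_0$ be the dyadic number in $(\delta/4,\delta/2]$. We first show that $R_n\ge h_0$ for large $n$.

A far grid point lies in $\Psi^-_{h_0}(\lambda)$. By Lemma A.3, any other grid point is within $8/n$ of a point that has depth $8/n$ in a ball of radius $\delta$ lying on one side. Lemma B.1(b) puts that point in $\Psi^+_{h_0}(\lambda)\cup\Psi^-_{h_0}(\lambda)$. So $h_0$ satisfies (5.1).

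Next, fix a dyadic $h\in[h_0,1]$ for which $(R_h)$ fails at some level $\lambda\in[l,u]$. Then $b<h$ on some ball $B_h[x]$. By compactness there is $\theta\in(0,c_0)$, with $\theta<\delta$, such that $b\le h-\theta$ on $B_{h+\theta}[x]$.

For large $n$, every grid ball $B$ of radius $h$ that comes within $9/n$ of $x$ therefore contains $B_\theta[p]$ for some $p\in\partial L$. By Lemma A.3, $B$ contains one grid ball on each side, of radius at least $\theta/16$, on which $b\ge\theta/4$. By (H1) and (T2), for large $n$ one of these is high and the other is low. So $B$ is neither inner nor outer. Hence (5.1) fails at a grid point within $1/n$ of $x$.

There are finitely many such $h$. Thus, e.a.s., $R_n\ge h_0$ and $(R_{R_n})$ holds at every level in $[l,u]$. We now apply Lemma A.3 with radius $R_n$ to a grid point $z$.

- If $b(z)\ge8/n$, then $\sigma_{R_n/4}(z,\lambda)$ is zero or has the correct sign. This follows from Lemma B.1(b), or from the observation on far points.
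- If also $b(z)\ge2D_n/c_0$, the pilot label is correct by (H1). So the final label is correct. Since $D_n\to0$, this covers all far points.
- Suppose that $z$ is not far and $b(z)\ge\varepsilon=C_0\tau_n(1,2)$. Reduce the radius of the ball from Lemma A.3 to $R_n-\varepsilon/2$. On the smaller ball $|f-\lambda|\ge c\varepsilon$, the point $z$ has depth $\varepsilon/2$, and $h^*=R_n/4$. For large $C_0$, Lemma B.1(c) shows that $\sigma_{R_n/4}(z,\lambda)$ is nonzero and has the correct sign.

So all grid points with $b\ge\max\{8/n,C\min\{D_n,\tau_n(1,2)\}\}$ are labelled correctly. Apply Lemma B.2. ∎

### B.3 Proof of Theorem 6.1

We use the relative Vapnik–Chervonenkis inequalities (Boucheron, Bousquet and Lugosi, 2005, Theorem 5.1). For a class of sets with shatter coefficient $N(\cdot)$, each of
$$\sup_A\frac{P(A)-P_n(A)}{\sqrt{P(A)}},\qquad \sup_A\frac{P_n(A)-P(A)}{\sqrt{P_n(A)}}$$
exceeds $s$ with probability at most $4N(2n)e^{-ns^2/4}$. When neither does, $|\sqrt{P_n}-\sqrt P|\le s$ on the class.

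For fixed $z$ and $h$, the cells of order $m$ satisfy $N(2n)\le(2n+1)^{2\binom{m+d}{d}}$. Sum over the at most $n^{d+2}$ pairs $(z,h)$. For $n\ge3$, the failure probability at order $m\ge1$ is then at most $2^{-m}n^{-2}$. So, with probability at least $1-n^{-2}$, (T1) and (T2) hold for all cells, with $s_{n,m}$ in place of $s_n$. We work on this event.

At a far grid point, the patch $-4h+\langle e,v\rangle$ with $|e|=1$ is admissible at every scale $h$ in use. Hence the label is negative.

Now let $z\in Z_n\cap K'$ satisfy $t=b(z)\ge\varepsilon=C_0\tau_n(\alpha,\beta)$. Suppose that $z\in L$; the other case follows by exchanging the sides. Let $h$ be the largest dyadic number not exceeding $c_1\varepsilon^{1/\beta}$, where $c_1\le1$ is a small constant, and let $m=\lceil\beta\rceil$.

Call a cell *decisive* if it has order at most $2m$ and volume at least $c\varepsilon h^{d-1}$, lies on one side, and satisfies $b\ge c\varepsilon$ throughout. Here $c$ does not depend on $C_0$. We have $\varepsilon^{2\alpha+1}h^{d-1}\ge cC_0\log n/n$. So, for large $C_0$, (H1) and (T2) show that a decisive cell is high if it lies in $L$, and low if it lies in $L^c$.

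We will find a scale $h'$ with two properties:

- at all scales up to $h'$, some patch with $Q(0)>0$ is admissible;
- at scale $h'$, no patch with $Q(0)<0$ is admissible.

As in Lemma B.1, the label of $z$ is then positive, and Lemma B.2 proves the theorem. For a patch $Q$ write $\nu=\nabla Q(0)$. The definition of a patch gives $|\nabla Q-\nu|\le1/10$ on its ball.

*Case 1: $t\ge h/100$.* This always holds when $\beta=1$. Take $h'=h/256$. Then $B_{h'}[z]\subset L$ and $b\ge\varepsilon/2$ on it. The patch $4h'+\langle e,v\rangle$ is admissible at all scales up to $h'$, by (T1).

Let $Q$ be a patch at scale $h'$ with $Q(0)<0$. On the Euclidean ball with center $-h'\nu/2$ and radius $h'/4$ we have $Q\le Q(0)$. That ball is a decisive cell in $Q^-\cap L$, because $h\ge c\varepsilon$. So $Q$ is not admissible.

*Case 2: $t<h/100$.* Take $h'=h$. Choose orthonormal coordinates $v=(w,s)\in\mathbb R^{d-1}\times\mathbb R$ in which $(0,-t)$ is a boundary point nearest to $z$. The boundary is horizontal there, since it does not enter $\{|v|<t\}$. By S$(\beta)$ and the implicit function theorem, within $\{|v|\le2h\}$,
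$$L=\{s\ge g(w)\},\qquad g(0)=-t,\quad\nabla g(0)=0,\quad\|g\|_{C^\beta}\le C.$$

Let $p$ be the Taylor polynomial of $g$ at $0$ of degree $m-1$. For small $c_1$ and large $n$, we have $|g-p|\le\varepsilon/100$ and $|\nabla p|\le1/10$ on $\{|w|\le2h\}$.

The polynomial $Q_0=s-p(w)$ is a patch at all scales up to $h$, with $Q_0(0)=t$. It satisfies $Q_0^+\subset L$ and $Q_0^-\subset L^c$, so it is admissible. Moreover, points of $\{|v|\le h\}$ with $|Q_0|\ge\varepsilon/50$ satisfy $b\ge c\varepsilon$ and lie on the side given by the sign of $Q_0$.

Let $Q$ be a patch at scale $h$ with $Q(0)<0$, and let $e_d$ be the vertical unit vector. There are two possibilities.

(i) *Suppose that $\langle\nu,e_d\rangle\le1/2$.* The unit vector $\omega=(e_d-\nu)/|e_d-\nu|$ satisfies $\langle\omega,e_d\rangle=\langle\omega,-\nu\rangle\ge1/2$. On the Euclidean ball with center $h\omega/2$ and radius $h/10$, we therefore have $Q\le Q(0)$ and $Q_0\ge t$. This ball is a decisive cell in $Q^-\cap L$, so $Q$ is not admissible.

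(ii) *Suppose that $\langle\nu,e_d\rangle>1/2$.* Then $2/5\le\partial_sQ\le11/10$. Let $\bar Q$ be the Taylor polynomial of $Q$ at $0$ of degree $m$. For large $n$,
$$|Q-\bar Q|\le h^{m+1/2}\le\varepsilon/100\qquad\text{on }\{|v|\le h\}.$$
The function $q(w)=\bar Q(w,p(w))$ is a polynomial of degree at most $m^2$, and
$$q(0)\le Q(0)-\tfrac25t+\tfrac1{100}\varepsilon\le-|Q(0)|-0.39\,\varepsilon .$$

By equivalence of norms and scaling, $\sup|\nabla q|\le Ch^{-1}\sup|q|$ on $\{|w|\le h/2\}$. Hence this set contains a ball $W$ of radius $ch$, near a maximizer of $|q|$, on which $q$ has constant sign and
$$|q|\ge\tfrac12|q(0)|\ge\tfrac12|Q(0)|+0.19\,\varepsilon .$$

Consider the two sets
$$A^\pm=\{(w,s):w\in W,\ \varepsilon/50\le\pm Q_0(w,s)\le\varepsilon/10\}.$$
They are decisive cells, with $A^+\subset L$ and $A^-\subset L^c$. On both of them $|Q(w,s)-q(w)|\le0.12\,\varepsilon$. If $q<0$ on $W$, then $A^+\subset Q^-$. If $q>0$ on $W$, then $A^-\subset Q^+$. In either case $Q$ is not admissible. ∎

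## Appendix C. Proof of Theorem 4.2

The proof uses localized perturbations, as in Tsybakov (1997). They are arranged so that all nearby levels remain regular.

**The densities.** Fix $o\in M$ and $R>0$ with $5R$ smaller than the injectivity radius at $o$. Use the polar coordinates $s=2R-\mathsf d(x,o)$ and $\theta\in\mathbb S^{d-1}\subset\mathbb R^d$. For $s\ge-R$ let
$$\phi(s)=1+\tfrac12\operatorname{sgn}(s)\min\{|s|/R,1\}^\alpha,$$
with $\operatorname{sgn}(0)=1$ and $0^0=1$. Extend $\phi$ linearly to the value $0$ at $s=-2R$, and by $0$ beyond. Choose $A$ so that $f_0=A\phi(s)$ is a density.

Assume first that $d\ge2$. Put $\varepsilon=\kappa\tau_n(\alpha,\beta)$, with $\kappa\in(0,1)$ to be chosen, and $h=\varepsilon^{1/\beta}$. Take $J\ge ch^{-(d-1)}$ points $\theta_j\in\mathbb S^{d-1}$ at mutual distances at least $3h$.

Let $\psi:\mathbb R^d\to[0,1]$ be smooth and supported in the unit ball, with $\psi(0)=1$. Let $\chi:\mathbb R\to[0,1]$ be smooth and compactly supported, with $\chi=1$ on $[-1,1]$ and $|\chi'|\le1/2$. Let $\xi$ be a smooth density supported in $B_{R/2}(o)$. Define
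$$\psi_j(\theta)=\psi\Big(\frac{\theta-\theta_j}h\Big),\qquad T_j=s+\varepsilon\,\psi_j(\theta)\,\chi(s/\varepsilon),\qquad f_j=A\phi(T_j)-m_j\xi,$$
where $m_j$ makes the integral of $f_j$ equal to one.

The function $A\phi(T_j)-f_0$ is $O(\varepsilon^\alpha)$ and is supported in a set of volume $O(\varepsilon h^{d-1})$. Hence $m_j=O(\varepsilon^{\alpha+1}h^{d-1})$. For large $n$, $f_j$ is a density, and the term $m_j\xi$ does not affect the HDRs with levels in $[3A/4,5A/4]$. Since $f_0\ge A/2$ wherever $f_j\neq f_0$,
$$n\,\mathrm{KL}(f_j,f_0)\le n\int\frac{(f_j-f_0)^2}{f_0}\,d\mu\le Cn\,\varepsilon^{2\alpha+1}h^{d-1}\le C\kappa\log n. \tag{C.1}$$

**The assumptions.** We have $1/2\le\partial_sT_j\le3/2$. Let $G(a,y)$ be the solution of $G+a\chi(y+G)=0$, for $a\in[0,1]$ and $y\in\mathbb R$. It is smooth with bounded derivatives of every order, and $G(a,0)=-a$. For $|t|\le R/2$,
$$\{T_j\ge t\}=\{s\ge g_{j,t}(\theta)\},\qquad g_{j,t}=t+\varepsilon\,G(\psi_j,t/\varepsilon).$$
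The derivatives of $g_{j,t}$ of order $i\ge1$ are $O(\varepsilon h^{-i})=O(h^{\beta-i})$. By interpolation, its $C^\beta$ norm is bounded uniformly in $n$, $j$ and $t$.

At the level $\lambda=A$, the HDR of $f_j$ is
$$L_j=\{T_j\ge0\}=\{s\ge-\varepsilon\psi_j(\theta)\}.$$
Radial motion shows that $b\le2|T_j|$ near its boundary, which gives (H1). The function $F=s-g_{j,0}(\theta)$ is uniformly Lipschitz near the boundary and increases at unit speed under inward radial motion, which gives (H2). For $\beta>1$ the same function gives S$(\beta)$.

Now let $(\alpha,\beta)=(1,2)$, $[l,u]=[7A/8,9A/8]$ and $\delta\le A/8$. The densities $f_j$ are uniformly Lipschitz. At every level $\lambda\in[l-\delta,u+\delta]$ the HDR is the compact set $\{T_j\ge t\}\ne M$, with $t=2R(\lambda/A-1)$. These sets satisfy S$(2)$ uniformly, so Proposition 4.1(b) gives (L1) and (L2) for a small fixed $\delta$. Radial motion gives (L4) with $k=4R/A$.

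**Separation.** The point $(s,\theta)=(-\varepsilon,\theta_j)$ belongs to $L_j$. For $i\neq j$, its distance to $L_i$ is at least $\min\{\varepsilon,ch\}\ge c\varepsilon$. Thus an estimator with error smaller than $c\varepsilon/2$ identifies $j$.

By Fano's inequality, any rule for identifying $j$ fails, for some $j$, with probability at least
$$1-\frac{\max_j n\,\mathrm{KL}(f_j,f_0)+\log2}{\log J}.$$
Since $\log J\ge c\log n$, (C.1) makes this at least $1/2$ for small $\kappa$ and large $n$. This proves (a), and also (b) for $d\ge2$.

**The case $d=1$ of (b).** Let $\varepsilon=\kappa(\log n/n)^{1/3}$ and use $T_j=s+\varepsilon\chi((s-s_j)/\varepsilon)$. Choose $J\ge c/\varepsilon$ points $s_j\in[-R/4,R/4]$ for which these perturbations have disjoint supports. The relevant HDRs are intervals, Assumptions L hold as before, and (C.1) becomes $n\,\mathrm{KL}(f_j,f_0)\le Cn\varepsilon^3\le C\kappa\log n$.

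At the level $A\phi(s_j)\in[l,u]$, the HDR of $f_j$ is $\{s\ge s_j-\varepsilon\}$, while that of $f_i$ is $\{s\ge s_j\}$ for $i\ne j$. So the hypotheses are $\varepsilon$-separated in the loss of part (b), and Fano's inequality applies again. ∎
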